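# Counting reducible multivariate polynomials and hypersurface sections over finite fields, to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the number of reducible polynomials of degree $n$ in $r\ge2$ variables over $\mathbb F_q$ to every order up to $n/2$. The error bounds are explicit, hold for all $q$, $r$, and $n$, and carry the best possible uniform constant. Powerful polynomials are treated similarly. We then extend the expansion to hypersurface sections of any geometrically integral projective variety, over the same range and with a constant that depends only on its dimension and degree. This yields the Bertini irreducibility theorem over finite fields with the optimal uniform rate of convergence.

## 1. Introduction

Gauß's formula for the number of irreducible univariate polynomials over a finite field consists of a main term and some corrections. Wherever one cuts it off, the error is easy to bound, for all degrees and all fields at once. We look for a formula with this property in several variables.

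Let $P_n$ and $R_n$ count the monic polynomials of total degree $n$ in $r\ge2$ variables over $\mathbb F_q$ and the reducible ones among them. Carlitz (1963) shows that $R_n/P_n$ tends to $0$, and Bodin (2008) finds the leading term of $R_n$. With integers $T_k$ defined by $1/\sum_n P_nz^n=1-\sum_{k\ge1}T_kz^k$, Hou & Mullen (2009, Theorem 2.2) prove
$$R_n=\sum_{1\le k<t}T_kP_{n-k}+O(P_{n-t})$$
for fixed $q,r,t$ and growing $n$. Their constant depends on all three fixed parameters. Explicit bounds are given by von zur Gathen (2008) for $r=2$, and for all $r$ by von zur Gathen, Viola & Ziegler (2013), cited below as GVZ. The latter paper contains an exact formula (see also Bodin 2010), a third-order approximation for fixed $r,n$ and growing $q$, and a bound for all $q,r,n$ that stops at the first error term.

The same question can be asked for the hypersurface sections of degree $n$ of a projective variety $X$ of dimension $r\ge2$. Benoist (2011) determines the optimal bound for the codimension of those that are not irreducible and generically reduced. Over a fixed finite field, Charles & Poonen (2016) prove that the proportion of geometrically irreducible sections tends to $1$. Their argument is quantitative for a fixed surface, and it is an induction with densities in higher dimension. See also Charles (2021, Section 3) for smooth varieties, and Moriwaki (2004) for the growth of the number of cycles.

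We proceed in three steps. First, generating functions give an exact formula for the remainder of the expansion cut off at $k=n/2$ (Theorem 3.2).

Second, we determine the size of this remainder (Theorem 4.1) and deduce
$$\Bigl|R_n-\sum_{1\le k<t}T_kP_{n-k}\Bigr|<\frac54\,P_tP_{n-t}\qquad\text{for all }q,r\ge2\text{ and }1\le t\le n/2.$$
The constant $5/4$ cannot be lowered. For $n\ge9$, the error always exceeds $\frac3{16}P_tP_{n-t}$ (Theorem 4.2). Theorem 5.1 deals with powerful polynomials.

Third, we replace projective space by an arbitrary geometrically integral $X$. Theorem 8.1 gives the corresponding expansion for all $q$, $n$, and $t\le n/2$. The error bound is that of projective space, up to a factor depending only on $r$ and $\deg X$, which we do not make explicit. In particular, a section fails to be geometrically irreducible with probability
$$O\bigl(q^{\,r-\binom{r+n-1}{r-1}}\bigr),$$
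and this probability has an asymptotic formula (Corollary 8.2). For large $n$ we count divisor classes, following the surface argument of Charles & Poonen. For small $n$ we extend Benoist's bound from $t=1$ to all $t\le n/2$.

## 2. Notation

Throughout, $r\ge2$ and $q$ is a prime power. We put $b_n=\binom{r+n}{r}$ for $n\ge0$, $b_n=0$ for $n<0$, and $a_n=b_n-b_{n-1}$. Monic refers to a fixed monomial order. Then
$$P_n=\frac{q^{b_n}-q^{b_{n-1}}}{q-1},\qquad y_n:=\frac{P_n}{P_{n-1}}=\frac{q^{a_n}-1}{1-q^{-a_{n-1}}}.$$
For $n\ge1$, there are $I_n=P_n-R_n$ irreducible monic polynomials of degree $n$. A star marks the case $q=r=2$, so that
$$P_n^*=2^{b_n}(1-2^{-n-1}),\qquad y_n^*=2^{n+1}+\frac1{1-2^{-n}},\tag{2.1}$$
and $P^*_1,P_2^*,P_3^*=6,56,960$. When $n$ is given, we use the weights
$$w_k=1,\ \tfrac12,\ 0\qquad\text{for }k<n/2,\ k=n/2,\ k>n/2,\text{ respectively},$$
and write $u=\lfloor (n-1)/2\rfloor$ and $v=\lfloor n/2\rfloor$. Thus $1+u+v=n$.

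A tuple $(i_1,\dots,i_m)$ is *majorized* by $(j_1,\dots,j_m)$ if the two have the same sum and, for each $k$, the $k$ largest entries of the first add up to at most those of the second. Karamata's inequality then says that $\sum F(i_k)\le\sum F(j_k)$ for convex $F$. It applies, for instance, to $F(n)=b_n$.

**Lemma 2.1.**

(i) For $n\ge1$, we have $y_{n+1}/y_n\ge y^*_{n+1}/y^*_n\ge14/9$. If $(q,r)\ne(2,2)$, then $y_{n+1}/y_n\ge2$.

(ii) If $(i_1,\dots,i_m)$ is majorized by $(j_1,\dots,j_m)$, all entries being nonnegative integers, then
$$\prod_k P_{i_k}/P_{j_k}\le\prod_k P^*_{i_k}/P^*_{j_k}\le1.$$

(iii) For $1\le t\le n/2$, we have $\sum_{k>t}w_kP_kP_{n-k}\le\frac13P_tP_{n-t}$. The factor $\frac13$ may be replaced by $\frac14$, unless $q=r=2$ and $n-2t\in\{2,3\}$.

*Proof.* (i) The quotient $y^*_{n+1}/y^*_n=2-2^{n+1}/(2^{n+1}-1)^2$ lies in $[14/9,2)$. In general, $y_{n+1}/y_n\ge q^{a_{n+1}-a_n}(1-q^{-1})$. The exponent is $1$ for $r=2$ and at least $3$ otherwise, so this bound is at least $2$ when $(q,r)\neq(2,2)$.

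(ii) By (i), the sequences $\log(P_n/P_n^*)$ and $\log P_n^*$ are convex.

(iii) Let $g=n-2t$ and $k=t+i\le n/2$. The quotient
$$\frac{P_kP_{n-k}}{P_tP_{n-t}}=\prod_{1\le j\le i}\frac{y_{t+j}}{y_{n-k+j}}$$
is at most $2^{-i(g-i)}$ for $(q,r)\neq(2,2)$, by (i). For $q=r=2$, it is at most $\frac43\,2^{-i(g-i)}$, by (2.1). The sum $\sum_{i\ge1}w_{t+i}2^{-i(g-i)}$ equals $0$ for $g\le1$, $\frac14$ for $g=2,3$, and $\frac5{32}$ for $g=4$. For $g\ge5$ it is at most $2^{2-g}\le\frac18$, since the exponents are distinct. ∎

## 3. An exact formula for reducible polynomials

Unique factorization gives $P(z)=\sum_{n\ge0} P_nz^n=\prod_{e\ge1}(1-z^e)^{-I_e}$. We write
$$1/P(z)=\sum_{k\ge0}M_kz^k=1-\sum_{k\ge1}T_kz^k,\qquad \Lambda_j=\sum_{e\mid j}eI_e .$$
Thus
$$T_k=P_k-\sum_{0<i<k}T_iP_{k-i},\tag{3.1}$$
and logarithmic differentiation of $P$ and $1/P$ yields
$$lP_l=\sum_{1\le j\le l}\Lambda_jP_{l-j},\qquad kM_k=-\sum_{1\le j\le k}\Lambda_jM_{k-j}.\tag{3.2}$$
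In particular, $jI_j\le\Lambda_j\le jP_j$. Nonnegativity of the $T_k$ is an instance of the theorem of Kaluza (1928) on log-convex series. We need a quantitative version.

**Lemma 3.1.** For $k\ge1$, we have $\max\{\frac3{10},\,1-2^{3-k}\}\,P_k\le T_k\le P_k$ and $R_k\le2^{3-k}P_k$.

*Proof.* Let $\sigma_k=\sum_{0<i<k}P_iP_{k-i}/P_k$. Lemma 2.1(ii) gives $\sigma_k\le\sigma_k^*$. We have $\sigma^*_1=0$, $\sigma_2^*=9/14$, and $\sigma_3^*=7/10$. Lemma 2.1(iii) and (2.1) show $\sigma_k^*\le\frac83\,y_1^*/y_k^*\le2^{3-k}$. Induction with (3.1) now gives $0<(1-\sigma_k)P_k\le T_k\le P_k$. Finally, $R_k\le\sigma_kP_k$. ∎

Our main approximation is
$$\Sigma_n=\sum_{1\le k\le n/2}w_kT_kP_{n-k}.$$

**Theorem 3.2.** For $n\ge2$, we have
$$R_n=\Sigma_n-\frac1n\sum_{\substack{j+k+l=n\\ j,k,l\ge1}}w_jw_kw_l\,\Lambda_jT_kP_l+\frac1n\sum_{\substack{e\mid n\\ e<n}}eI_e.\tag{3.3}$$

*Proof.* We split $n=k+l$ and apply (3.2) to find
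$$n(P_n-\Sigma_n)=\sum_{k+l=n}(k+l)\,w_kM_kP_l=\sum_{\substack{j+k+l=n\\ j\ge1,\ k,l\ge0}}(w_k-w_{k+j})\,\Lambda_jM_kP_l .$$
Here $w_{k+j}=1-w_l$. Since $k+l<n$, one of $w_k,w_l$ equals $1$. Hence $w_k-w_{k+j}=w_kw_l$.

The coefficient of $\Lambda_n$ is $1$. For $j<n$, let $m=n-j$ and
$$U=\sum_{\substack{k+l=m\\ k,l\ge1}}w_kw_lT_kP_l.$$
The coefficient of $\Lambda_j$ is $w_m(P_m-T_m)-U$. If $w_m\ne0$, then all weights in $U$ equal $1$, and $U=P_m-T_m$ by (3.1). So in every case the coefficient is $(w_m-1)U=-w_jU$. The claim follows from $\Lambda_n=nI_n+\sum_{e\mid n,\,e<n}eI_e$. ∎

For $q=r=2$ and $n=4$, the formula reads $R_4=6320-684+19=5655$. This agrees with the known values $P_4=31744$ and $I_4=26089$.

## 4. Sharp bounds for reducible polynomials

All summands of the triple sum in (3.3) are nonnegative, and only indices up to $n/2$ contribute. This makes the remainder easy to estimate.

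**Theorem 4.1.** For $q,r\ge2$ and $n\ge3$, we have
$$0<\Sigma_n-R_n<2\,P_1P_uP_v .$$
As $n$ grows, $(\Sigma_n-R_n)/(P_1P_uP_v)$ tends to $1$, uniformly in $q$ and $r$.

*Proof.* For a divisor $j<n$ of $n$, take $k=\lfloor(n-j)/2\rfloor$ and $l=\lceil(n-j)/2\rceil$. Then $1\le j,k,l\le n/2$, and at most one of them equals $n/2$. Since $T_k\ge1$ and $P_l\ge6$, the corresponding summand in (3.3) is at least $3\Lambda_j>jI_j$. This proves the lower bound.

For the upper bound, we use $\Lambda_jT_k\le jP_jP_k$ and symmetrize:
$$\Sigma_n-R_n\le\frac13\sum_{\substack{j+k+l=n\\ j,k,l\ge1}}w_jw_kw_lP_jP_kP_l=\sum_{\substack{j+k+l=n\\ 1\le j\le k\le l\le n/2}}\gamma\, w_l\,P_jP_kP_l .$$
Here $\gamma$ is $2$, $1$, or $\frac13$ when $j,k,l$ take three, two, or one distinct values. Each triple has the form
$$(j,k,l)=(1+s,\ u-\alpha,\ v-\beta),\qquad \alpha,\beta\ge0,\quad s=\alpha+\beta,$$
and is majorized by $(1,u,v)$. Lemma 2.1(ii) and (2.1) give
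$$\frac{P_jP_kP_l}{P_1P_uP_v}\le\frac43\,2^{-e},\qquad e=(k-1)\alpha+(l-1)\beta-\alpha\beta .$$
We have $k,l\ge s+1$, and $k,l\ge s+2$ if $\gamma=2$. Hence $\gamma2^{-e}\le2^{\alpha\beta-s^2}$ for $s\ge1$. We now bound the sum of $\gamma w_l2^{-e}$ over $s\ge1$.

- For $s=1$, the pair $(\alpha,\beta)=(1,0)$ contributes at most $w_v/2$. The pair $(0,1)$ occurs only for even $n$, with $k=l=u$. It contributes $\frac16$ if $u=2$ and at most $\frac14$ otherwise. The total is at most $\frac12$.
- For $s=2$, the pair $(0,2)$ does not occur, and the total is at most $\frac1{16}+\frac18$.
- The values $s\ge3$ contribute at most $\sum_{s\ge3}(s+1)2^{-\lceil 3s^2/4\rceil}<\frac1{16}$.

This adds up to less than $\frac34$, so that the terms with $s\ge1$ contribute less than $P_1P_uP_v$. For $s=0$ we have $\gamma w_v\le1$, and the upper bound follows.

For fixed $(\alpha,\beta)\ne(0,0)$, the exponent $e$ tends to infinity with $n$. By dominated convergence, the terms with $s\ge1$ contribute $o(P_1P_uP_v)$. So does the last term of (3.3), which is at most $2P_v$. For the permutations of $(1,u,v)$, the inequality $\Lambda_jT_k\le jP_jP_k$ is asymptotically an equality, by Lemma 3.1 and $\Lambda_1=T_1=P_1$. Finally, $\gamma w_v=1$ for this triple when $n\ge5$. None of these estimates depends on $q$ or $r$. ∎

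We can now cut off the expansion anywhere.

**Theorem 4.2.** Let $q,r\ge2$, $1\le t\le n/2$, and $\Delta_{n,t}=R_n-\sum_{1\le k<t}T_kP_{n-k}$.

(i) $|\Delta_{n,t}|<\frac54P_tP_{n-t}$.

(ii) If $n\ge9$, then $\Delta_{n,t}>\frac3{16}P_tP_{n-t}$.

(iii) Statement (i) is false for every constant smaller than $\frac54$.

*Proof.* For $n=2$, we have $R_2=P_1(P_1+1)/2$ and (i) holds. For $n\ge3$, we apply Theorem 4.1 to
$$\Delta_{n,t}=\sum_{k\ge t}w_kT_kP_{n-k}-(\Sigma_n-R_n).\tag{4.1}$$
The upper bound in (i) follows from $T_k\le P_k$ and Lemma 2.1(iii), unless $q=r=2$ and $g=n-2t\in\{2,3\}$. In that case only $k=t$ and $k=t+1$ occur. By (3.1) and (2.1),
$$T_{t+1}\le P_{t+1}-6P_t\le2^{t+2}P_t,\qquad P_{n-t-1}\le2^{-(n-t+1)}P_{n-t}.$$
The second summand is therefore at most $w_{t+1}2^{1-g}P_tP_{n-t}=\frac14P_tP_{n-t}$.

For the lower bounds, (4.1) and $n-v=u+1$ give
$$\Delta_{n,t}\ge\Delta_{n,v}>\Bigl(w_v\frac{T_v}{P_v}-2\,\frac{y_1^*}{y^*_{u+1}}\Bigr)P_vP_{n-v}.$$
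The bracket is at least $\frac3{20}-\frac97>-\frac54$, and $P_vP_{n-v}\le P_tP_{n-t}$. This completes (i). For $n\ge9$, the bracket is at least $\frac38-\frac3{16}$, by Lemma 3.1 and (2.1). This is (ii) for $t=v$. For $t<v$, it follows that $\Delta_{n,t}>T_tP_{n-t}\ge\frac3{10}P_tP_{n-t}$.

For (iii), let $q=r=2$, $n=2t+3$, and $t\to\infty$. Then $T_t/P_t$ and $T_{t+1}/P_{t+1}$ tend to $1$, and
$$\frac{P_{t+1}P_{t+2}}{P_tP_{t+3}}=\frac{y^*_{t+1}}{y^*_{t+3}}\to\frac14,\qquad \frac{P_1P_uP_v}{P_tP_{t+3}}\le\frac{y_1^*}{y^*_{t+2}}\to0 .$$
By (4.1), $\Delta_{n,t}/(P_tP_{n-t})$ tends to $\frac54$. ∎

The explicit bound of GVZ (Section 4) has the order of the case $t=2$. The next case says that for $n\ge6$
$$\bigl|R_n-P_1P_{n-1}-(P_2-P_1^2)P_{n-2}\bigr|<\tfrac54P_3P_{n-3}.$$

**Remark 4.3.** A dense polynomial occupies about $b_n\log_2q$ bits. GVZ note that their relative error decays exponentially in this size only up to a polynomial loss in the exponent. For fixed $r$, our relative error $(\Sigma_n-R_n)/\Sigma_n$ is $q^{-(1-2^{1-r}+o(1))b_n}$, so that no such loss occurs.

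## 5. Bounds for powerful polynomials

For $s\ge2$, let $Q_{n,s}$ count the monic polynomials of degree $n$ that are divisible by the $s$th power of a nonconstant polynomial. The remaining ones have the generating function $P(z)/P(z^s)$, see GVZ (Section 5). Therefore
$$Q_{n,s}=\sum_{1\le k\le n/s}T_kP_{n-sk}.$$

**Theorem 5.1.** Let $q,r,s\ge2$, $1\le t<m=\lfloor n/s\rfloor$, and $\eta_k=P_kP_{n-sk}$. Then
$$\frac3{10}(\eta_t+\eta_m)\le Q_{n,s}-\sum_{1\le k<t}T_kP_{n-sk}\le\frac43(\eta_t+\eta_m).$$

*Proof.* Lemma 3.1 gives the lower bound and reduces the upper one to estimating $\sum_{t\le k\le m}\eta_k$. By Lemma 2.1(i), $\eta_{k-1}\eta_{k+1}/\eta_k^2\ge(14/9)^{1+s^2}>9$. Hence $\eta_k3^{(k-t)(m-k)}$ is log-convex in $k$ and is largest at an endpoint. It follows that
$$\sum_{t<k<m}\eta_k\le(m-t-1)3^{-(m-t-1)}\max\{\eta_t,\eta_m\}\le\tfrac13\max\{\eta_t,\eta_m\}.\qquad∎$$

## 6. Divisors on a projective variety

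From now on, $X\subseteq\mathbb P^N$ is a closed, geometrically integral variety over $\mathbb F_q$, of dimension $r\ge2$ and degree $d$. It may be arbitrarily singular. We replace $\mathbb P^N$ by the span of $X$, so that $N<r+d$. Unless stated otherwise, **all implied constants depend only on $r$ and $d$.**

Let $K=\overline{\mathbb F}_q$. A *divisor of $X$* is a reduced closed subscheme of pure dimension $r-1$. Those of degree $k$ defined over $\mathbb F_q$ form the set $\mathcal W_k$, with $\mathcal W_0=\{\varnothing\}$. We write $h_W$ for the Hilbert function of $W$. A uniformly random form of degree $n$ over $\mathbb F_q$ vanishes on $W$ with probability $q^{-h_W(n)}$.

Besides the theorems of Bertini and Bézout, we use the following results.

**Fact 6.1.**

(i) (Sombra 1997; Chardin 1989.) If $W\subseteq\mathbb P^N_K$ is reduced, of pure dimension $e$ and degree $k$, then
$$\sum_{0\le i\le\min\{k-1,n\}}\binom{n-i+e}{e}\le h_W(n)\le k\binom{n+e}e .$$
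For a divisor, this says $b_n-b_{n-k}\le h_W(n)\le ka_n$.

(ii) (See Kleiman 1971.) The varieties $X$ with given $N,r,d$ are the fibers of one projective family over a scheme of finite type over $\mathbb Z$.

(iii) (Lang & Weil 1954.) In a constructible family of finite type over $\mathbb Z$, a fiber of dimension $e$ over $\mathbb F_q$ has at most $cq^e$ rational points, where $c$ depends only on the family.

(iv) (de Jong 1996.) An integral projective variety over an algebraically closed field is the image of a smooth integral projective variety under a generically étale morphism.

(v) (Kleiman 1971.) Consider a smooth projective family with geometrically integral fibers of dimension $r$ over a Noetherian base. The geometric Picard numbers are bounded, and the scheme $\mathrm{Pic}^\tau$ of numerically trivial classes is of finite type. If $A$ is ample on a fiber and $D\cdot A^{r-1}=0$, then $D^2\cdot A^{r-2}\le0$, with equality only if $D$ is numerically trivial.

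Let $Y\to X$ be the normalization and $H$ the pull-back of the hyperplane class. The degree of a Weil divisor $D$ on $Y$ is $D\cdot H^{r-1}$. The next two lemmas extend estimates of Charles & Poonen (2016, Section 4) for a fixed smooth surface. They remark that alterations seem to destroy the bounds needed in higher dimension. We avoid this by counting sections on $Y$ itself and using an alteration only to count classes.

**Lemma 6.2.** A Weil divisor $D$ of degree $k$ on $Y_K$ satisfies $h^0(D)\le d\,b_{\lfloor k/d\rfloor}$.

*Proof.* Let $C\subset Y_K$ be cut out by $r-1$ general linear forms. It avoids the singular locus, which has codimension at least $2$. By Bertini's theorem it is irreducible and generically reduced. As a local complete intersection, it is then an integral curve, of degree $d$.

Filter $H^0(D)$ by the powers of the ideal of $C$. This filtration is separated, and its $j$th quotient embeds into $\omega_j=\binom{j+r-2}{r-2}$ copies of $H^0(C,D-jH)$. A line bundle of degree $e$ on $C$ has at most $\max\{0,e+1\}$ independent sections. With $m=\lfloor k/d\rfloor$, we have $k-jd+1\le d(m-j+1)$. The claim follows from
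$$b_m=\sum_{0\le j\le m}\omega_j\,(m-j+1).\qquad∎\tag{6.1}$$

**Lemma 6.3.** For $k\ge1$, the effective Weil divisors of degree at most $k$ on $Y$, defined over $\mathbb F_q$, lie in at most $(qk)^{O(1)}$ linear equivalence classes of $Y_K$.

*Proof.* We choose an alteration of bounded complexity, count classes on it, and descend.

Apply Fact 6.1(iv) to the geometric generic fibers of the family in (ii). The result spreads out over a finite cover of a dense open subset of the base, and Noetherian induction handles the complement. Thus there is a generically étale surjection $\pi\colon X'\to Y$, defined over some $\mathbb F_{q^e}$, where $X'$ belongs to one of finitely many smooth projective families, with a very ample class $A$. The numbers $e$, $\deg\pi$, $A^r$, and $\pi^*H\cdot A^{r-1}$ are $O(1)$. By (v) and (iii), so is the geometric Picard number $\rho$ of $X'$, and $\#\mathrm{Pic}^\tau_{X'}(\mathbb F_{q^e})\le q^{O(1)}$.

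By (v), the formula
$$\|D\|^2=2(D\cdot A^{r-1})^2-(A^r)(D^2\cdot A^{r-2})$$
defines a positive definite integral quadratic form on the lattice of numerical classes of $X'_K$. Let $D$ be a prime divisor with $D\cdot A^{r-1}=\delta$. A general cone of degree $\delta$ over $D$ cuts out $D$ plus a residual divisor, and two general residual divisors have no common component. Hence $(\delta A-D)^2\cdot A^{r-2}\ge0$, which gives $\|D\|=O(\delta)$. By the triangle inequality, $\|D\|=O(D\cdot A^{r-1})$ for all effective $D$.

Let $Y^\circ$ be the open set of smooth points of $Y$ over which $\pi$ is finite. Its complement has codimension at least $2$. For a divisor $D$ on $Y_K$, let $D'$ be the closure in $X'_K$ of its pull-back over $Y^\circ$. A prime divisor $D$ lies in the zero set of a form of degree at most $\deg D$ that does not vanish on $X$, namely a general cone over its image. Therefore $D'\cdot A^{r-1}=O(\deg D)$, and this extends to effective $D$ by linearity.

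For the divisors of the lemma, the numerical class of $D'$ thus lies in a ball of radius $O(k)$. Distinct classes have distance at least $1$, so this ball contains $O(k^\rho)$ of them. Since $D'$ is defined over $\mathbb F_{q^e}$, there are at most $(qk)^{O(1)}$ possibilities for its linear equivalence class.

It remains to see that divisors $D_0,D_1,\dots$ with linearly equivalent $D_i'$ fall into $O(1)$ classes on $Y_K$. Write $D_i'-D_0'=\operatorname{div}\varphi_i$. Let $F$ be the Galois closure of $K(X')$ over $K(Y)$, with group $G$. On the normalization of $Y_K$ in $F$, the divisor of $\varphi_i$ is the pull-back of $D_i-D_0$, as one checks over $Y^\circ$. It is therefore $G$-invariant. Hence $\sigma\varphi_i=\chi_i(\sigma)\varphi_i$ for a character $\chi_i\colon G\to K^\times$. If $\chi_i=\chi_j$, then $\varphi_i/\varphi_j$ lies in $K(Y)$ and has the divisor $D_i-D_j$. There are at most $\#G\le(\deg\pi)!$ characters. ∎

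**Corollary 6.4.** Let $k,n\ge1$.

(i) $\#\mathcal W_k\le q^{\,d(k/d)^r/r!+O(k^{r-1})}$.

(ii) If $W\in\mathcal W_k$ and $x=k/(nd)\le1$, then $h_W(n)\ge\bigl(1-(1-x)^r\bigr)dn^r/r!-O(n^{r-1})$.

(iii) The Chow forms of the divisors of degree $k$ of $X_K$ form a set of dimension at most $b_k-1$, and $\#\mathcal W_k=O(q^{b_k-1})$.

*Proof.* (i) The singular locus of $X$ contains $O(1)$ irreducible divisors. The other components of $W$ are determined by their strict transform on $Y$, which has the same degree. A class on $Y_K$ contains at most $q^{h^0}$ effective divisors defined over $\mathbb F_q$. Now apply Lemmas 6.2 and 6.3.

(ii) The reduced divisor $\widetilde W$ above $W$ has degree at least $k$. Modulo the ideal of $X$, the forms vanishing on $W$ inject into $H^0(nH-\widetilde W)$. Fact 6.1(i) and Lemma 6.2 give
$$h_W(n)\ge h_X(n)-h^0(nH-\widetilde W)\ge d\,b_{n-d}-d\,b_{\lfloor n-k/d\rfloor}.$$

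(iii) Push-forward under a finite linear projection $X_K\to\mathbb P^r_K$ maps these divisors, with finite fibers, to the $(b_k-1)$-dimensional space of hypersurfaces of degree $k$. This proves the first claim. The second is clear for $d=1$. For $d\ge2$ it follows from (i) once $k$ exceeds a constant, since $b_k\ge k^r/r!$. For the remaining $k$, use the first claim and Fact 6.1(iii). ∎

## 7. The codimension of split sections

Corollary 6.4 suffices when $n$ is large. For small $n$, we need a dimension estimate. In this section we work over $K$, and we put
$$\kappa_t=b_n-b_t-b_{n-t}+1 .$$
This integer is strictly increasing in $t$ for $1\le t\le n/2$.

Let $L=\{\ell_1=\dots=\ell_{r-1}=0\}$ be a linear space for which $C=X\cap L$ is an irreducible curve. Let $E\subset C$ consist of $k\ge1$ smooth points of $X$ at which $L$ is transversal to $X$. Then $C$ has degree $d$. Choose a linear form $\ell_0$ without zero on $E$ and put $\tau_i=\ell_i/\ell_0$. At each $p\in E$, complete $\tau=(\tau_1,\dots,\tau_{r-1})$ to local coordinates $(\tau,z_p)$ on $X$.

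We call an irreducible divisor $Z$ *adapted* if $\deg Z=k$ and $Z\cap L=E$. By Bézout's theorem, $Z$ is then smooth and transversal to $L$ at each $p\in E$. It has a formal equation $z_p=\xi^Z_p(\tau)$ there, and we collect these series in $\xi^Z\in K^E[[\tau]]$. Let $m=\lfloor k/d\rfloor$.

**Lemma 7.1.** Only finitely many adapted divisors $Z$ have $\xi^Z$ in a given residue class modulo $(\tau)^{m+1}$.

*Proof.* Suppose that there are infinitely many. Given a positive integer $e$, choose $s>ed/k$ of them, say $Z_1,\dots,Z_s$. At each $p\in E$, their series are pairwise distinct. They remain so on a general line through the origin of $\tau$-space. This line corresponds to a linear space $L'$ containing $L$ as a hyperplane.

Every component of $S=X\cap L'$ is a surface containing $C$, and $S$ is smooth at the points of $E$. Hence $S$ is irreducible of degree $d$. Likewise, every component of $\Gamma_i=Z_i\cap L'$ is a curve through a point of $E$. Thus the curves $\Gamma_i$ have degree $k$, and no two share a component.

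Filter the forms of degree $e$ on $S$ by vanishing on $\Gamma_1\cup\dots\cup\Gamma_i$, for $0\le i\le s$. The last space is zero, since $sk>ed$. A form in the $i$th space is divisible at each $p\in E$ by the product of the $i$ local equations. Its restriction to $\Gamma_{i+1}$ therefore vanishes to order at least $i(m+1)$ at each point of $E$. If this restriction vanishes to order greater than $e$ at all these points, then it is zero, by Bézout's theorem on each component. Consequently,
$$\sum_{0\le i\le \min\{d-1,e\}}\binom{e-i+2}{2}\le h_S(e)\le\sum_{i\ge0}k\max\{0,\ e+1-i(m+1)\}.$$
We divide by $e^2/2$ and let $e$ grow. This gives $d\le k/(m+1)$, a contradiction. ∎

The case $t=1$ of the following result is due to Benoist (2011), who proves it by degeneration.

**Theorem 7.2.** Let $d\ge2$ and $1\le t\le n/2$. Let $B_t$ be the set of forms of degree $n$ that vanish on some divisor $W$ of $X_K$ with $t\le\deg W\le nd/2$. Then $B_t$ has codimension at least $\kappa_t$.

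*Proof.* We may assume that $W$ is minimal among its subdivisors of degree at least $t$. Let $k=\deg W$. If $W$ is reducible, write it as a union of two divisors without common component, of degrees $k_1,k_2<t$. If $W$ is irreducible and $k\le n/2$, put $k_1=k$ and $k_2=0$. In both cases, $(n-k,k_1,k_2)$ is majorized by $(n-t,t,0)$. By Fact 6.1(i) and Corollary 6.4(iii), the forms in question have codimension at least
$$b_n-b_{n-k}-(b_{k_1}-1)-(b_{k_2}-1)\ge\kappa_t .$$

We are left with irreducible $W=Z$ of a fixed degree $k$, where $n/2<k\le nd/2$. Forms vanishing on $X$, or on one of the finitely many such $Z$ in the singular locus, have codimension at least $b_n-b_{n-t}\ge\kappa_t$. The remaining forms make up a constructible set. Let $B$ be an irreducible locally closed subset of it.

*Fixing a curve section.* For each $f\in B$, a general $L$ has the following properties. The curve $C=X\cap L$ is irreducible, $f$ does not vanish on it, and $Z\cap L$ consists of $k$ smooth points of $X$ that lie on no other component of $X\cap\{f=0\}$. The pairs $(f,L)$ for which such a $Z$ exists form a dense constructible set. After shrinking $B$, one $L$ serves for all $f\in B$.

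Let $V_C$ be the space of forms of degree $n$ that vanish on $C$. The class of $f$ modulo $V_C$ leaves finitely many choices for $E=Z\cap L$. Fix this class and $E$, and let $B'$ be the corresponding part of $B$. The multiplicity $\lambda$ of $f$ along $Z$ is constant on $B'$, because it is the order of $f|_C$ at a point of $E$. Note that $\lambda m\le n$. It suffices to find a subspace $U\subseteq V_C$ with $\dim U\ge\kappa_t$ whose cosets meet $B'$ in finite sets.

*The subspace $U$.* For each $i$, choose a space $U_i$ of forms of degree $i$ that is complementary to those vanishing on $E$. Its dimension is $h_E(i)$. We put
$$J=\{\beta\in\mathbb N^{r-1}\colon|\beta|\le n\}\setminus\{\lambda\alpha\colon|\alpha|\le m\},\qquad U=\sum_{\beta\in J}\ell_1^{\beta_1}\cdots\ell_{r-1}^{\beta_{r-1}}\,U_{n-|\beta|}.$$
Since $0\notin J$, we have $U\subseteq V_C$.

For a form $g$ of degree $n$ and an adapted $Z$, substituting $z_p=\xi_p^Z$ into $g/\ell_0^n$ gives a series $g^Z\in K^E[[\tau]]$. The *initial exponent* of a nonzero series is its least exponent in degree-lexicographic order. Consider $g=\sum_{\beta\in J}\ell^\beta g_\beta$ with $g_\beta\in U_{n-|\beta|}$, not all zero. Then $g^Z\ne0$, and its initial exponent is the least $\beta$ with $g_\beta\neq0$. In particular, the sum defining $U$ is direct.

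Now let $f$ and $f'=f+g$ lie in $B'$, with $0\ne g\in U$ and with adapted divisors $Z$ and $Z'$. Then $f'^Z=g^Z\ne0$, so that $Z\ne Z'$. The component of $f'^Z$ at $p$ is a unit times $(\xi_p^Z-\xi_p^{Z'})^\lambda$. Hence $g^Z$ has the initial exponent $\lambda\alpha$, where $\alpha$ is that of $\xi^Z-\xi^{Z'}$. As $\lambda\alpha\in J$, we have $|\alpha|>m$. By Lemma 7.1, each coset of $U$ meets $B'$ in a finite set.

*The dimension of $U$.* Since $h_E$ is nondecreasing,
$$\dim U=\sum_{0\le j\le n}\omega_jh_E(n-j)-\sum_{0\le j\le m}\omega_jh_E(n-\lambda j)\ge\sum_{m<j\le n}\omega_jh_E(n-j).$$
On the other hand, (6.1) gives
$$\kappa_t\le\kappa_v=\sum_{1\le j\le n}\omega_je_j,\qquad e_j=\min\{j-1,\ v,\ n-j+1\}.$$
Fact 6.1(i) and $k>v$ show $h_E(n-j)\ge\min\{k,n-j+1\}\ge e_j$.

For $0\le i<m$ we have $id<k$, so a form of degree $i$ vanishing on $E$ vanishes on $C$. As $d\ge2$, this gives
$$h_E(i)=h_C(i)\ge2i+1\ge e_{n-i}+i.$$
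These indices $j=n-i$ exceed $m$, because $m\le n/2$. Since $\omega_j$ is nondecreasing, they provide a surplus of at least
$$\omega_m\sum_{0\le i<m}i\ \ge\sum_{1\le j\le m}\omega_je_j.$$
Therefore $\dim U\ge\kappa_v$. ∎

## 8. Reducible and relatively irreducible sections

For a uniformly random form $f$ of degree $n$ over $\mathbb F_q$, let $X_f$ be the scheme $X\cap\{f=0\}$. Let $\mathrm{Irr}_n(X)$ be the probability that $X_f$ is irreducible and generically reduced of dimension $r-1$. Let $\mathrm{Abs}_n(X)$ be the probability that this holds over $K$. For a divisor $W$ with $i$ irreducible components over $\mathbb F_q$, we put $\mu(W)=(-1)^i$.

**Theorem 8.1.** For $r\ge2$ and $d\ge1$ there is a constant $c(r,d)$ with the following property. For every $q$, every closed geometrically integral $X\subseteq\mathbb P^N$ over $\mathbb F_q$ of dimension $r$ and degree $d$, and all $1\le t\le n/2$, we have
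$$\Bigl|\mathrm{Irr}_n(X)-\sum_{0\le k<t}\ \sum_{W\in\mathcal W_k}\mu(W)\,q^{-h_W(n)}\Bigr|\le c(r,d)\,q^{\,b_t+b_{n-t}-b_n-1}.\tag{8.1}$$
The same holds for $\mathrm{Abs}_n(X)$.

*Proof.* The exponent on the right is $-\kappa_t$. We write $\Theta$ for the double sum.

*The case $d=1$.* Here $X=\mathbb P^r$ and $\mathrm{Irr}_n(X)=(q-1)I_nq^{-b_n}$. For $W\in\mathcal W_k$, we have $h_W(n)=b_n-b_{n-k}$. Taking the hyperplane at infinity into account, $\sum_{W\in\mathcal W_k}\mu(W)$ is the coefficient of $z^k$ in $(1-z)/P(z)$. Summation by parts gives
$$\Theta-\mathrm{Irr}_n(X)=q^{-b_n}\bigl((q-1)\Delta_{n,t}+M_{t-1}q^{b_{n-t}}\bigr).\tag{8.2}$$
By Theorem 4.2, this is at most $\frac54(P_t+P_{t-1})q^{b_{n-t}-b_n}\le\frac52q^{-\kappa_t}$ in absolute value.

An irreducible hypersurface that splits over $K$ consists of the $\ell\ge2$ conjugates of a hypersurface of degree $n/\ell$ over $\mathbb F_{q^\ell}$. Hence
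$$0\le\mathrm{Irr}_n(X)-\mathrm{Abs}_n(X)\le2q^{1-b_n}\sum_{1<\ell\mid n}q^{\ell(b_{n/\ell}-1)}\le4q^{-\kappa_t}.$$
Indeed, by strict convexity of $b$, the exponents in the sum are distinct and at most $b_t+b_{n-t}-2$.

*A sieve for $d\ge2$.* Let $\theta(f)$ be the sum of $\mu(W)$ over the divisors $W\subseteq X_f$ over $\mathbb F_q$ with $\deg W<t$. Its expectation is $\Theta$. By Corollary 6.4(iii), the forms vanishing on $X$ contribute $O(q^{b_t-1-b_n})=O(q^{-\kappa_t})$ to it. We put $\psi(f)=0$ for these forms. For any other $f$, let $\psi(f)$ count the divisors $W\subseteq X_f$ over $\mathbb F_q$ with $t\le\deg W\le nd/2$.

If $X_f$ is irreducible and generically reduced of dimension $r-1$, then $\theta(f)=1$. If it has dimension $r-1$ but is not of this kind, then a component $\Gamma$ of least degree satisfies $\deg\Gamma\le nd/2$. Pair each $W\not\supseteq\Gamma$ with $W\cup\Gamma$. The only terms of $\theta(f)$ that do not cancel have $\deg W<t\le\deg(W\cup\Gamma)$. For these, either $W=\varnothing$, or
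$$\deg(W\cup\Gamma)\le2\deg W<n\le nd/2.$$
In both cases $W\cup\Gamma$ is counted by $\psi(f)$, and so $|\theta(f)|\le\psi(f)$. It remains to show that
$$\mathbb E\psi=O(q^{-\kappa_t})\qquad\text{and}\qquad\mathrm{Irr}_n(X)-\mathrm{Abs}_n(X)=O(q^{-\kappa_t}).\tag{8.3}$$

*Large $n$.* We have $\mathbb E\psi\le\sum_{t\le k\le nd/2}\sum_{W\in\mathcal W_k}q^{-h_W(n)}$. By Fact 6.1(i) and Corollary 6.4(iii), the terms with $k\le n/2$ contribute
$$O\Bigl(\sum_{t\le k\le n/2}q^{-\kappa_k}\Bigr)=O(q^{-\kappa_t}).$$

The function $\phi(x)=1-x^r-(1-x)^r$ is increasing and strictly concave on $[0,\frac12]$, and $\phi(0)=0$. Therefore $\delta=d\,\phi(\frac1{2d})-\phi(\frac12)$ is positive. By Corollary 6.4(i) and (ii), a value $k$ with $n/2<k\le nd/2$ contributes at most $q^e$, where
$$e=-d\,\phi\Bigl(\frac k{nd}\Bigr)\frac{n^r}{r!}+O(n^{r-1})\le-\Bigl(\phi\Bigl(\frac12\Bigr)+\delta\Bigr)\frac{n^r}{r!}+O(n^{r-1}).$$
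Since $\kappa_t\le\kappa_v=\phi(\frac12)n^r/r!+O(n^{r-1})$, these values of $k$ together contribute at most $q^{-\kappa_t}$, once $n$ is at least some $n_0=n_0(r,d)$.

A section counted by $\mathrm{Irr}_n(X)$ but not by $\mathrm{Abs}_n(X)$ is supported on the $\ell$ conjugates of a divisor of degree $nd/\ell$ over $\mathbb F_{q^\ell}$, for some $2\le\ell\le nd$. We apply Corollary 6.4(i) over $\mathbb F_{q^\ell}$, and (ii) with $x=1$. For each $\ell$, the probability is at most $q^e$ with
$$e=-d(1-\ell^{1-r})\frac{n^r}{r!}+O(n^{r-1})\le-2\phi\Bigl(\frac12\Bigr)\frac{n^r}{r!}+O(n^{r-1}).$$
After enlarging $n_0$, we have (8.3) for $n\ge n_0$.

*Small $n$.* Let $n<n_0$. As $X$ varies, the sets $B_t$ form finitely many constructible families. By Theorem 7.2 and Fact 6.1(iii), $f$ lies in $B_t$ with probability $O(q^{-\kappa_t})$. The function $\psi$ is at most $2^{nd}=O(1)$ and vanishes outside $B_t$, which gives the first claim in (8.3). If $X_f$ consists of $\ell\ge2$ conjugate components of degree $nd/\ell$, then the union of $\lfloor\ell/2\rfloor$ of them has degree between $nd/3\ge t$ and $nd/2$. Thus $f\in B_t$, and the second claim follows. ∎

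The exponent in (8.1) cannot be lowered for any $n\ge9$ and $t\le n/2$. For $X=\mathbb P^r$ and growing $q$, the left-hand side is at least $(\frac3{16}-o(1))q^{-\kappa_t}$, by (8.2) and Theorem 4.2(ii). Nor can the constant be independent of $d$, since Charles & Poonen (2016, Section 1) construct surfaces with no irreducible section up to any prescribed degree.

Two consequences are convenient in applications.

**Corollary 8.2.** Let $X$ be as in Theorem 8.1, and let $k\le d$ be the least degree of a nonempty divisor of $X$ over $\mathbb F_q$.

(i) For all $n\ge2$, we have $1-\mathrm{Abs}_n(X)\le c(r,d)\,q^{\,r-\binom{r+n-1}{r-1}}$.

(ii) For $n\ge2k+2$, we have
$$1-\mathrm{Abs}_n(X)=(1+\varepsilon)\sum_{W\in\mathcal W_k}q^{-h_W(n)},\qquad|\varepsilon|\le q^{-\binom{r+n-1}{r-1}+O(n^{r-2})}.$$

*Proof.* Part (i) is the case $t=1$. For (ii), take $t=k+1$. Every $W\in\mathcal W_k$ is irreducible, and the sum is at least $q^{-ka_n}$ by Fact 6.1(i). The claim follows from $\kappa_{k+1}=(k+1)a_n-O(n^{r-2})$. ∎
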